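# Optimal alignment of a string and an automaton in linear space, without logarithmic overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Allauzen and Mohri showed that a string of length $n$ can be optimally aligned with a weighted automaton of size $m$ with $q$ states in $O(n+m)$ space and $O(nm\log n\log q)$ time. We remove the factor $\log n$ for all automata and all edit costs. For Levenshtein costs and, more generally, bounded insertion and deletion costs, we also remove the multiplicative factor $\log q$, even for ε-free automata with real weights. In particular, an optimal Levenshtein alignment with an arbitrary cyclic unweighted automaton takes $O(nm)$ time and linear space.

The main tool applies to any dynamic program with $n$ columns of $q$ back pointers. It recovers the optimal path in two forward passes and $O(q+\sqrt{nq})$ space, where classical two-pass checkpointing needs $\Theta(q\sqrt n)$. For $n\ge q$, this space is optimal up to a logarithmic factor among deterministic algorithms that make a constant number of passes over the back pointers.

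## 1. Introduction

### 1.1 The problem

Let $x=x_1\cdots x_n$ be a string over $\Sigma$, with $n\ge1$. Let $A$ be an automaton with state set $Q$ and transition set $E$. Put $q=|Q|$ and $m=|Q|+|E|$.

A transition $(u,a,w,v)$ goes from $u$ to $v$ and has label $a\in\Sigma\cup\{\varepsilon\}$ and real weight $w\ge0$. Initial and final states have nonnegative weights $\lambda$ and $\rho$. We call $A$ *unweighted* if all its weights are $0$. Substitutions, deletions and insertions have nonnegative costs $c(a,b)$, $c(a,\varepsilon)$ and $c(\varepsilon,a)$. We set $c(\varepsilon,\varepsilon)=0$.

An *optimal alignment* consists of an accepting path of $A$ and an edit sequence between $x$ and the label of that path, of minimum total weight and cost.

We use a RAM whose cells hold an $O(\log(n+m))$-bit integer or a weight. Weights are only added, subtracted and compared. The string is read-only, and $c$ is evaluated in constant time. An optimal alignment can have length $\Theta(nq)$, so it is written from left to right on a write-only tape. Space means working space, measured in cells.

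### 1.2 Previous results

**Divide and conquer.** Hirschberg's method [11] has constant overhead on acyclic automata, because its subproblems divide the automaton between them. On cyclic automata every subproblem may involve the whole automaton, which costs a factor $\log n$. In this way Myers and Miller [14] obtained $O(nm\log n)$ time and $O(m+\log n)$ space for regular expressions. Allauzen and Mohri [1] obtained $O(nm\log n\log q)$ time and $O(n+m)$ space for arbitrary weighted automata. The same factor appears in space-efficient Viterbi decoding [4] (see also [8]).

Splitting into as many parts as linear space permits gives overhead $O(1+\log n/\log(2+(n+m)/q))$. This is still of order $\log n$ when $n,m=O(q)$, as when a read is aligned with a sparse genome graph.

**Faster distance algorithms.** On unweighted cyclic sequence graphs, the distance alone can be computed in $O(nm)$ time. This is due to Navarro [15] and to Rautiainen and Marschall [17] for unit costs, and to Jain, Zhang, Gao and Aluru [13] for linear and affine gap costs. The alignment is obtained in [17] in the same time, but with $O(q\sqrt n)$ space. For general weights, one can use faster shortest-path algorithms [7, 9] inside [1]. The factor $\log n$ remains.

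**Other traceback methods.** Checkpointing with $p$ levels computes each column $p$ times and uses $O(pq\,n^{1/p})$ space [10]. Pruning dead branches of the back-pointer tree [12, 18] works well under probabilistic assumptions, but needs $\Theta(nq)$ space in the worst case. Bille and Gørtz [3] achieved $O(nm)$ time and $O(n+m)$ space for *exact* parsing of regular expressions, using the two-state separators of Thompson automata.

### 1.3 New results

For a transition $e=(u,a,w,v)$, put $\ell(e)=w+c(\varepsilon,a)$. For an integer $\kappa\ge1$, call an instance *$\kappa$-bounded* if it comes with a number $\delta>0$ such that

- every insertion and deletion costs at most $\kappa\delta$, and
- every $\ell(e)$ is either $0$ or at least $\delta$.

Substitution costs and large weights are unrestricted. For example, suppose the ε-transitions of $A$, if any, have weight $0$. Then Levenshtein costs give $\kappa=\delta=1$, and any fixed cost table with positive insertion costs gives a constant $\kappa$.

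As in [1], $A$ has *loop-connectedness* at most $k$ if, in any depth-first search of $A$, every simple path uses at most $k$ back edges.

**Theorem 1.** An optimal alignment can be computed deterministically in space $O(m+\sqrt{nq})\subseteq O(n+m)$ and in the following time.

- **(a)** $O(n(m+q\log q))$ for every instance.
- **(b)** $O(nm+q\log q)$ for $\kappa$-bounded instances with $\kappa$ constant, and $O(nm)$ if in addition $A$ is unweighted.
- **(c)** $O((k+1)nm)$ if $A$ has loop-connectedness at most $k$. In particular, the time is $O(nm)$ for regular expressions with arbitrary edit costs.

For every fixed $\eta>0$, the same time bounds hold with space $O(m+n^\eta)$.

The table compares running times in $O(n+m)$ space.

| Case | Previous | This paper |
|---|---|---|
| Arbitrary weights and costs | $O(n(m+q\log q)\log n)$, by [1] with [9] | $O(n(m+q\log q))$ |
| Levenshtein costs, real-weighted ε-free automaton | as above | $O(nm+q\log q)$ |
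| Levenshtein costs, unweighted cyclic graph | $O(nm\log n)$, by [1] with [15, 17] | $O(nm)$ |
| Regular expression, arbitrary costs | $O(nm\log n)$ [14] | $O(nm)$ |

The saving of $\log n$ holds whichever shortest-path routine is used (Proposition 7). With unrestricted weights and costs we still pay for one shortest-path computation per symbol, as the distance algorithm does. Under the Strong Exponential Time Hypothesis, $O((nm)^{1-\gamma})$ time is impossible for every $\gamma>0$, even for the Levenshtein distance of two strings [2].

Theorem 1 rests on a general result. A *layered tree* of depth $n$ and width $q$ is a rooted tree whose nodes are partitioned into layers $L_0=\{s\},L_1,\dots,L_n$, where $s$ is the root. Each layer has at most $q$ nodes, and the parent of a node of $L_i$ lies in $L_i\cup L_{i-1}$. A node is named by its layer and an index in $[q]=\{1,\dots,q\}$, and may carry a constant-size label.

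A *generator* for the tree is a deterministic procedure that keeps a state of $O(q)$ cells between steps. Its $i$-th step lists $L_i$ with parents and labels. Its last step also names a target $t\in L_n$.

**Theorem 2.** For every integer $p\ge1$, the path from $s$ to $t$ can be output in order by generating each layer at most $p$ times, with $O(pnq)$ additional time and
$$O\big(p\,(q+(nq)^{1/p})\big)$$
additional space. For $p=2$, the algorithm simply reads the layers twice from first to last.

Section 5 proves the following lower bound and defines its model precisely.

**Theorem 3.** Let $q\ge2$. A deterministic algorithm that outputs the path after one pass over the layers needs $\Omega(nq\log q)$ bits. If $n\ge q$, an algorithm making $p$ complete passes needs at least $\sqrt{nq}/(8p)-O(\log n)$ bits.

**The idea.** Carrying forward a pointer to the last checkpoint on each path is a known device [16], as is discarding dead branches [12, 18]. The new ingredient is the placement of checkpoints. Each branch of the tree gets its own checkpoints, placed when its previous checkpoint has acquired $B$ descendants. Only $nq/B$ checkpoints ever need permanent storage. The part of the tree between two consecutive checkpoints has at most $B+q$ nodes, so it fits in memory during a second pass.

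## 2. Proof of Theorem 2

### 2.1 Cones

For $v\in L_i$ with $i\ge1$, let $f(v)$ be the nearest ancestor of $v$ in $L_{i-1}$. If $u$ is the parent of $v$, then
$$f(v)=\begin{cases}u&\text{if }u\in L_{i-1},\\ f(u)&\text{if }u\in L_i.\end{cases}\tag{1}$$
So a traversal of the forest induced on $L_i$ computes $f$ on that layer in $O(q)$ time.

For $a\in L_i$ and $j>i$, define the *cone*
$$C(a,j)=\bigcup_{h=i+1}^{j}\{v\in L_h: f^{\,h-i}(v)=a\}.$$
By (1), the parent of a node of $C(a,j)$ is either $a$ or another node of $C(a,j)$. Hence $T(a,j)=\{a\}\cup C(a,j)$ is a layered tree with root $a$.

The map $f$ of $T(a,j)$ is the restriction of the original one. Therefore a cone taken inside $T(a,j)$ is also a cone of the original tree.

Given $a$, we can extract the layers of $T(a,j)$ from $L_{i+1},\dots,L_j$ in $O(q)$ time per layer and $O(q)$ space. We mark $a$, and in each later layer we mark $v$ exactly when $f(v)$ is marked.

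Call a node of a layered tree *interior* if it is neither the root nor in the last layer.

### 2.2 The decomposition

Consider a layered tree with $N$ interior nodes, and fix an integer $B\ge1$. We designate some nodes as *anchors*, and assign to each non-root node $v$ an anchor $o(v)$, its *owner*. The *region* of an anchor is the set of nodes it owns.

Initially only $s$ is an anchor. For $i=1,\dots,n$, do the following.

1. For each $v\in L_i$, set $o(v)=f(v)$ if $f(v)$ is an anchor, and $o(v)=o(f(v))$ otherwise.
2. If $i<n$, *close* every region that received a node in this layer and now has at least $B$ nodes. All nodes of $L_i$ in these regions become anchors.

By induction, $o(v)$ is an ancestor of $v$ in an earlier layer.

**Lemma 4.**

1. At most $N/B$ regions are closed.
2. If $v\in L_j$ has owner $a$, then $v\in C(a,j)$, and $T(a,j)$ has fewer than $B$ interior nodes.

*Proof.* Let $a\in L_i$ be an anchor. For $h>i$, a node of $L_{h+1}$ has owner $a$ exactly when its image under $f$ is a non-anchor node of $L_h$ with owner $a$. So a nonempty region of $a$ occupies consecutive layers starting at $i+1$, and it receives no node after it is closed. Closed regions are therefore disjoint sets of at least $B$ interior nodes. This proves (1).

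Now suppose $a$ owns $v\in L_j$. Its region meets all the layers $i+1,\dots,j$ and was not closed before layer $j$. Thus it has fewer than $B$ nodes in layers before $j$, and none of these is an anchor.

Induction on $h=i+1,\dots,j$ now shows that $u\in L_h$ has owner $a$ exactly when $f^{\,h-i}(u)=a$. So $C(a,j)$ is precisely the part of the region in layers up to $j$. This proves (2). ∎

The sequence $t,o(t),o(o(t)),\dots$ ends at $s$. Write it in reverse order as
$$s=a_0,a_1,\dots,a_r=t,\qquad a_j\in L_{i_j},\qquad 0=i_0<i_1<\dots<i_r=n,$$
and call it the *skeleton*. The nodes $a_1,\dots,a_{r-1}$ are anchors other than $s$, so the regions of $a_0,\dots,a_{r-2}$ are closed. Hence $r\le N/B+1$.

Put $T_j=T(a_{j-1},i_j)$. By Lemma 4, $T_j$ has fewer than $B$ interior nodes and contains $a_j$ in its last layer. The path from $s$ to $t$ is the concatenation of the paths from $a_{j-1}$ to $a_j$ in the trees $T_j$.

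**Lemma 5.** The skeleton can be computed in one pass, in $O(nq)$ time and $O(q+N/B)$ space.

*Proof.* The *record* of an anchor $a$ holds its name, the current size of its region, a flag saying whether the region is closed, and a link to the record of $o(a)$. The root has no link. A non-root node becomes an anchor only when its owner's region is closed. So every link leads to a closed record.

After a layer $i<n$ has been processed, each node of $L_i$ holds one pointer. An anchor points to its own record, and any other node points to its owner's record. We retain only the closed records and the records pointed to from $L_i$.

To process the next layer, each node $v$ copies the pointer of $f(v)$ and increments the size stored in that record. This is step 1. A second scan of the layer performs step 2 and creates records for the new anchors.

We then return to a free list every record that is not closed and is not pointed to from the new layer. Such a record was pointed to from the previous layer, so all of them can be found by marking in $O(q)$ time. A freed record is never needed again, since no link leads to it and no later node can copy a pointer to it.

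By Lemma 4, at most $N/B+2q$ records exist at any time. After step 1 for the last layer, $t$ points to the record of $o(t)$. Following links from there lists the skeleton. ∎

### 2.3 Recovering the path

We may assume $p\le2+\log_2(nq)$, since larger values give weaker bounds. Choose an integer $b$ with $(nq)^{1/p}\le b\le 2(nq)^{1/p}$.

We define a procedure $\mathrm{Solve}(a,a',k)$ for $a\in L_i$ and $a'\in L_j\cap C(a,j)$. It requires that $T(a,j)$ have fewer than $b^k$ interior nodes. It starts with the generator in its state after step $i$ and leaves it in its state after step $j$. It outputs the path from $a$ to $a'$, excluding $a$.

- **Case $k=1$.** Generate layers $i+1,\dots,j$ and store all of $T(a,j)$, which has at most $b+q$ nodes. Two arrays of length $q$, for the current and previous layers, translate node names into addresses. Follow parent pointers from $a'$ to $a$, reverse the list, and output it.
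- **Case $k>1$.** Save the generator state. Apply Lemma 5 to $T(a,j)$ with target $a'$ and $B=b^{k-1}$. This gives a skeleton $a_0,\dots,a_r$ in $O(q+b)$ space. Restore the state, and call $\mathrm{Solve}(a_{h-1},a_h,k-1)$ for $h=1,\dots,r$ in order.

Lemma 4 gives the precondition of each recursive call, and each call leaves the generator where the next one needs it. Correctness follows by induction on $k$.

The whole tree is $T(s,n)$, and it has at most $(n-1)q<b^p$ interior nodes. So we output $s$ and call $\mathrm{Solve}(s,t,p)$. This call does not need $t$ until the end of its first pass.

At each of the $p$ recursion depths, the layer ranges of the calls partition $\{1,\dots,n\}$. Each layer is therefore generated $p$ times. Apart from generation and recursion, a call spends $O(q)$ time per layer of its range. This includes saving and restoring the state, because every range is nonempty. At most $p$ calls are active at once, each using $O(q+b)$ space.

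For $p=2$, the only restoration is to the initial state, so the algorithm makes two ordinary passes. This proves Theorem 2. ∎

**Corollary 6.** Consider a hidden Markov model with $q$ states and $m\ge q$ transitions. A Viterbi path for $n$ observations can be computed in $O(nm)$ time and $O(q+\sqrt{nq})$ working space.

*Proof.* Assume some path has positive probability, which one forward run detects. The Viterbi recurrence, with a fixed tie-breaking rule, is a generator. Its state is the current column of scores, its nodes are the entries of positive probability, and its parents are the back pointers. One step takes $O(m)$ time and $O(q)$ space. Apply Theorem 2 with $p=2$. ∎

## 3. Application to alignment

Delete all states that cannot be reached from an initial state. If no final state remains, there is no alignment. Otherwise, let $H$ be the graph $(Q,E)$ with edge lengths $\ell(e)$.

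The usual alignment graph has a source $s$ and vertices $(i,v)$ for $0\le i\le n$ and $v\in Q$. Its edges are:

- $s\to(0,v)$ of length $\lambda(v)$, for each initial state $v$;
- $(i,u)\to(i,v)$ of length $\ell(e)$, for each transition $e$ from $u$ to $v$;
- $(i-1,v)\to(i,v)$ of length $c(x_i,\varepsilon)$;
- $(i-1,u)\to(i,v)$ of length $w+c(x_i,a)$, for each transition $(u,a,w,v)$ with $a\ne\varepsilon$.

Let $d_i(v)$ be the distance from $s$ to $(i,v)$. It is finite. Choose a final state $v^*$ minimizing $d_n(v^*)+\rho(v^*)$. Any shortest path from $s$ to $(n,v^*)$ is an optimal alignment [1, Lemma 1].

Let $y_0(v)=\lambda(v)$ for initial states and $y_0(v)=\infty$ otherwise. For $i\ge1$, let
$$y_i(v)=\min\Big\{d_{i-1}(v)+c(x_i,\varepsilon),\ \min_{(u,a,w,v)\in E,\ a\neq\varepsilon}\big(d_{i-1}(u)+w+c(x_i,a)\big)\Big\}.$$
We can compute $y_i$ and its minimizing edges from $d_{i-1}$ in $O(m)$ time. A path enters each column only once, so
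$$d_i(v)=\min_{u\in Q}\big(y_i(u)+\operatorname{dist}_H(u,v)\big).\tag{2}$$

Computing (2) is a single-source shortest-path problem on $H$ with an added source, joined to each $u$ by an edge of length $y_i(u)$. A *closure step* computes $d_i$ and a shortest-path tree for this problem. Given only the distances, such a tree is found in $O(m)$ time by searching from the added source along tight edges.

**Proposition 7.** Suppose the $n+1$ closure steps can be performed deterministically in total time $\tau$ and space $\sigma$, keeping $O(q)$ cells of changing state between steps. Then, for every fixed $p$, an optimal alignment can be computed in $O(\tau+nm)$ time and $O(\sigma+m+(nq)^{1/p})$ space.

*Proof.* Give $(i,v)$ the parent edge that $v$ has in the tree of the $i$-th closure step. If that edge comes from the added source, use instead the edge attaining $y_i(v)$.

These edges form a shortest-path tree of the alignment graph. It is a layered tree of depth $n+1$ and width $q$, and the column-by-column computation is a generator for it. Label each node by its parent edge, take $(n,v^*)$ as the target, and apply Theorem 2. ∎

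Taking $p=2$ gives the first space bound of Theorem 1. The second follows from
$$(nq)^{1/p}\le\max\{q,\ n^{1/(p-1)}\}\qquad(p\ge2).$$
It remains to implement the closure steps in $O(m)$ space.

**Proof of Theorem 1(a).** Dijkstra's algorithm with Fibonacci heaps [9] performs a closure step in $O(m+q\log q)$ time and $O(m)$ space. ∎

Any other deterministic shortest-path algorithm can be substituted. For example, that of Duan, Mao, Shu and Yin [7] gives total time $O(nm\sqrt{\log q\log\log q})$ when $m=O(q)$. The space is then the workspace of one call to that algorithm plus $O(m+\sqrt{nq})$.

**Proof of Theorem 1(c).** We follow [1, 14]. Order the states by reverse postorder of a depth-first search, so that every edge other than a back edge goes forward. Starting from the labels $y_i$, make $k+1$ sweeps in this order, relaxing the outgoing edges of each state.

A simple shortest path consists of at most $k+1$ forward runs separated by back edges. Sweep $h$ relaxes the $h$-th run and the back edge after it. So the final labels are $d_i$, and a closure step takes $O((k+1)m)$ time. A regular expression has a linear-size Thompson automaton with $k\le1$ [14]. ∎

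## 4. Linear-time closure steps for bounded costs

We now prove Theorem 1(b). We use buckets of width $\delta$, as in Dial [5] and Dinitz [6], and carry ordering information from one column to the next, as in [13]. The distances may be real numbers spread over an arbitrarily large range, so we maintain only the buckets near the current values. Throughout, $\kappa$ is a constant.

### 4.1 Processing the buckets

Write $y$ and $d$ for the input and output of one closure step. A *bucket* is an interval $[g,g+\delta)$. Each state $v$ has a tentative *label*, initially $y(v)$. Labels only decrease, and every finite label is the length of a path from the added source. So the label of $v$ always lies in $[d(v),y(v)]$.

**Lemma 8.** Suppose we have a sorted list of $O(q)$ disjoint buckets that contains every $d(v)$. Suppose also that every finite label assigned by the procedure below lies in a listed bucket, which can be found in constant time. Then the closure step takes $O(m)$ time and space.

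*Proof.* Keep each unsettled state with a finite label in a doubly linked list belonging to its bucket. Process the buckets $I=[g,g+\delta)$ in increasing order, as follows.

Let $X$ be the set of unsettled states with labels in $I$. Let $X'\supseteq X$ be the set of states reachable from $X$ along zero-length edges through unsettled states. Compute the strongly connected components of the zero-length subgraph on $X'$. For each component $K$, in topological order:

1. Choose a state $u\in K$ of minimum label.
2. Search $K$ from $u$ along zero-length edges. Give every other state of $K$ the label of $u$, with its search edge as parent edge.
3. Declare the states of $K$ settled, and relax all edges from $K$ to unsettled states, updating their parent edges and buckets.

We prove the following invariant. Before $I$ is processed, the settled states are exactly those with $d(v)<g$, and their labels are correct.

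Every $v\in X'$ is unsettled and is reachable at no cost from a state with label in $I$. Hence $d(v)\in I$.

Conversely, suppose $d(v)\in I$. Let $u$ be the first unsettled state on a shortest path to $v$. Its predecessor is settled or is the added source, so its label is $d(u)$. Since $g\le d(u)\le d(v)$, we have $u\in X$. All later states on the path have distance at least $g$ and are unsettled. The subpath from $u$ to $v$ has length less than $\delta$, so all its edges have length $0$. Thus $v\in X'$.

Processing the components in topological order propagates the label $d(u)=d(v)$ along this subpath. So exactly the states with $d(v)\in I$ become settled, with correct labels. No distance lies between buckets, and the invariant follows.

Every final parent edge is tight. It comes from the added source, from a state settled earlier, or from a state reached earlier in the same search. The parent edges therefore form a shortest-path tree.

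The work for one bucket is constant plus a term linear in the number of states of $X'$ and their outgoing edges. The sets $X'$ are disjoint, so the total is $O(m)$. ∎

### 4.2 Maintaining the buckets

The next lemma is the familiar bound on adjacent entries of an edit-distance table. It remains true with weights on the automaton.

**Lemma 9.** For $i\ge1$ and every state $v$,
$$d_{i-1}(v)-\kappa\delta\ \le\ d_i(v)\ \le\ y_i(v)\ \le\ d_{i-1}(v)+\kappa\delta.$$

*Proof.* The middle inequality follows from (2), and the last from the deletion edge.

For the first, take a shortest path to $(i,v)$ and consider its edge from column $i-1$ to column $i$. If this is a deletion, remove it. Otherwise it uses a transition $e$ with some label $a$. Replace it by the edge for $e$ inside column $i-1$, which changes the length by $c(\varepsilon,a)-c(x_i,a)\le\kappa\delta$. In both cases, copy the rest of the path into column $i-1$. The result is a path to $(i-1,v)$ of length at most $d_i(v)+\kappa\delta$. ∎

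A *grouping* of a vector $d$ is a list $g_1<\dots<g_h$ with $h\le q$, together with an index $j(v)$ for each state such that $d(v)\in[g_{j(v)},g_{j(v)}+\delta)$.

**Lemma 10.** Given $d_{i-1}$ and a grouping of it, the $i$-th closure step and a grouping of $d_i$ can be computed in $O(m)$ time and space.

*Proof.* Put $J_j=[g_j-\kappa\delta,\ g_j+(\kappa+1)\delta)$. By Lemma 9, $d_i(v)$ and every label of $v$ lie in $J_{j(v)}$.

Start with $R=-\infty$ and an empty list of buckets. For $j=1,\dots,h$:

1. Set $R\leftarrow\max(R,\ g_j-\kappa\delta)$.
2. While $R<g_j+(\kappa+1)\delta$, append the bucket $[R,R+\delta)$ and increase $R$ by $\delta$.
3. Store with $j$ a pointer to the last bucket in the list.

Each iteration appends at most $2\kappa+1$ buckets, and the buckets are sorted and disjoint. By induction on $j$, after iteration $j$ the last bucket ends at $R$, the buckets cover $[g_j-\kappa\delta,R)$, and
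$$g_j+(\kappa+1)\delta\le R<g_j+(\kappa+2)\delta.$$
Thus $J_j$ is covered by at most $2\kappa+2$ consecutive buckets, ending with the one stored for $j$.

The bucket of any label of $v$ can therefore be found with $O(\kappa)$ comparisons, and Lemma 8 applies. The left endpoints of the buckets in which some state is settled give a grouping of $d_i$. ∎

**Proof of Theorem 1(b).** Compute $d_0$ by Dijkstra's algorithm in $O(m+q\log q)$ time. Its distinct values, in sorted order, form a grouping. By Lemma 10, each later step takes $O(m)$ time. The state kept between steps is $d_i$ with its grouping, which occupies $O(q)$ cells. Proposition 7 gives total time $O(nm+q\log q)$.

If $A$ is unweighted, then $y_0(v)\in\{0,\infty\}$ and every $\ell(e)$ is at most $\kappa\delta$. For column $0$, use Lemma 8 with the buckets $[j\delta,(j+1)\delta)$ for $0\le j\le\kappa q$. These contain all finite labels, and a new label is at most $\kappa$ buckets after the one being processed. So column $0$ and its grouping also take $O(m)$ time, and the total is $O(nm)$. ∎

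## 5. Proof of Theorem 3

The input consists of maps $f_1,\dots,f_n:[q]\to[q]$ followed by a target $t\in[q]$. The required output is $v_0,\dots,v_n$, in this order, where $v_n=t$ and $v_{i-1}=f_i(v_i)$. After adding a root, this is a special case of the problem in Theorem 2.

A $p$-pass algorithm reads the $n+1$ items in order, $p$ times. It retains $S$ bits between items and between passes, and it knows its current pass and position. Its computation is otherwise unrestricted. It may write output at any time, but cannot read it back.

This model does not allow restarting a generator from a saved intermediate state, which Theorem 2 does for $p>2$. The bound also does not apply to algorithms that exploit the automaton itself.

### One pass

Let all the $f_i$ be permutations. Each $v_i$ is then an injective function of $t$, so nothing can be written before $t$ is read. The memory at that moment determines the output for every $t$, and hence determines all the $f_i$. Therefore $S\ge n\log_2(q!)=\Omega(nq\log q)$.

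### Several passes

Let $n\ge q$. Put $h=\lfloor\sqrt{n/q}\rfloor$ and $k=\lfloor n/(h+1)\rfloor$. Both are at least $1$.

Take a random input made of $k$ independent blocks. Block $j$ consists of $h$ independent uniform permutations $\pi_1,\dots,\pi_h$, followed by a constant map with an independent uniform value $a_j$. Pad with identity maps and fix $t=1$.

The output contains, in fixed positions, the tuple
$$Y_j=(M_1(a_j),\dots,M_h(a_j)),\qquad M_r=\pi_r\circ\cdots\circ\pi_h.$$
The permutations $M_1,\dots,M_h$ of a block are again independent and uniform.

A *configuration* is the memory content together with the number of symbols written so far. Let $Z$ be the tuple of configurations at the ends of the $p$ passes. Let $W_j$ be the tuple of the $p$ configurations just before the constant map of block $j$ is read. Each of these tuples takes at most $D=(2^S(n+2))^p$ values.

Let $P_j$ be the part of the input before that constant map. Then $Z$ and $P_j$ determine $W_j$.

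We use the standard cut-and-paste property. Suppose inputs $PR$ and $P'R'$, both cut at this point, have the same $(Z,W_j)$. By induction over the passes, the run on $P'R$ agrees with the run on $P'R'$ while reading the prefix, and with the run on $PR$ while reading the suffix. Moreover, $(Z,W_j)$ determines which output positions are written on each side of the cut.

For a value $z$ and a prefix $P$, let $\Gamma(z,P)$ be the set of $a\in[q]$ such that some input of our form continues $P$ with the constant map $a$ and has $Z=z$. Call block $j$ *wide* if $|\Gamma(Z,P_j)|>q/2$.

**Claim 1.** For each $z$, $\Pr[Z=z\text{ and no block is wide}]\le2^{-k}$.

*Proof.* The event implies, for every $j$, that $|\Gamma(z,P_j)|\le q/2$ and $a_j\in\Gamma(z,P_j)$. Conditional on $P_j$, this has probability at most $1/2$. The corresponding conditions for earlier blocks are determined by $P_j$, so the bounds multiply. ∎

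**Claim 2.** For each $j$, $z$ and $\omega$, $\Pr[Z=z,\ W_j=\omega,\text{ block }j\text{ is wide}]\le2^{-hq/2}$.

*Proof.* Suppose the event is nonempty. Fix an input in it, with prefix $P$, and put $\Gamma=\Gamma(z,P)$. For each $a\in\Gamma$, choose a continuation $R_a$ witnessing that $a\in\Gamma$. All the inputs $PR_a$ have $(Z,W_j)=(z,\omega)$.

An entry of $Y_j$ written while reading the prefix would be the same for all these inputs. This is impossible, because $|\Gamma|\ge2$ and each $M_r$ is injective. So all of $Y_j$ is written while reading the suffix.

Let $P'$ be the prefix of any other input in the event, and let $M'_r$ be its permutations for block $j$. By cut-and-paste, $P'R_a$ and $PR_a$ produce the same $Y_j$. Hence $M'_r(a)=M_r(a)$ for all $r$ and all $a\in\Gamma$.

A uniform permutation takes prescribed values at $\lceil q/2\rceil$ given points with probability at most $2^{-q/2}$. Independence of the $h$ permutations proves the claim. ∎

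Summing the two claims over all their parameters gives
$$1\le D\,2^{-k}+kD^2\,2^{-hq/2}.$$
One of the two terms is at least $1/2$, so
$$\log_2D\ge\min\Big\{k-1,\ \frac{hq}{4}-\frac12\log_2(2k)\Big\}.$$
We have $hq\ge\sqrt{nq}/2$ and $\sqrt{nq}/2-1\le k\le n$. Since $\log_2D=p\,(S+\log_2(n+2))$, it follows that
$$S\ge\frac{\sqrt{nq}}{8p}-O(\log n).\qquad∎$$

For $n\ge q$, the two-pass algorithm of Theorem 2 uses $O(\sqrt{nq}\log n)$ bits. It is thus within a factor $O(\log n)$ of optimal for any constant number of passes.
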